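\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathabx,enumitem,epigraph,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{construction}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\frakS}{\mathfrak S}
\newcommand{\dist}{\mathrm d}
\newcommand{\nest}{\sqsubseteq}
\newcommand{\propnest}{\sqsubsetneq}
\newcommand{\trans}{\pitchfork}
\newcommand{\MCG}{\mathcal{MCG}^{\pm}}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Stab}{Stab}
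\DeclareMathOperator{\link}{Link}

\title[Coarse medians by shearing]{Coarse medians by shearing: a short proof for mapping class groups and right-angled groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mangioni's theorem that suitable hierarchically hyperbolic groups, among them mapping class groups and many right-angled Artin and Coxeter groups, carry a continuum of equivariant coarse median structures. No new hierarchy is built: each new median is obtained from the standard one by resetting a few pairwise orthogonal coordinates. The argument also needs fewer hypotheses.
\end{abstract}

\maketitle

\epigraph{Medio tutissimus ibis.}{Publius Ovidius Naso, \emph{Metamorphoses}, II 137}

\section*{Introduction}

A \emph{coarse median} on a group, in the sense of Bowditch \cite{Bow13}, is a ternary operation which obeys the identities of a median algebra up to bounded error. Hyperbolic groups have only one, up to bounded distance \cite{NWZ19}, and so do products of non-elementary hyperbolic groups \cite{FS25}. Mangioni discovered that mapping class groups have many, first for the five-punctured sphere \cite{Man24} and then in general \cite{Man26}. The purpose of this note is to reprove the main theorems of \cite{Man26} by a direct argument.

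As in \cite{Man26} and \cite[Definition 2.24]{Fio24}, a coarse median structure is \emph{equivariant} if each group element preserves it. We call it \emph{uniformly equivariant} if, in addition, the error does not depend on the element (Definition~\ref{defn:cm}).

\begin{thmintro}\label{thm:mcg}
For every finite-type orientable surface $S$ of complexity at least $2$, the extended mapping class group $\MCG(S)$ has a continuum of uniformly equivariant coarse median structures.
\end{thmintro}

In the next two statements $\Gamma$ is a finite simplicial graph, and the two factors of a join are required to be non-empty.

\begin{thmintro}\label{thm:racg}
Assume that two vertices of $\Gamma$ share a link $\Lambda$, which has three or more vertices, is not a join, and lies in the link of no third vertex. Then the right-angled Coxeter group $W_\Gamma$ has a continuum of equivariant coarse median structures.
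\end{thmintro}

\begin{thmintro}\label{thm:raag}
Assume that the link of some vertex of $\Gamma$ has two or more vertices, is not a join, and lies in the link of no other vertex. Then the right-angled Artin group $A_\Gamma$ has a continuum of uniformly equivariant coarse median structures.
\end{thmintro}

All three follow from Theorem~\ref{thm:main} on hierarchically hyperbolic groups (HHGs), which contains the general result \cite[Theorem 2.6]{Man26}; see Remark~\ref{rem:compare}.

\subsection*{Methods and tools}
A point of a mapping class group is described by its projections to curve graphs. For each curve $a$ in a suitable orbit we \emph{shear} the twisting coordinate at $a$, by an amount which depends on the position in the curve graph of the complement $a'$. Given three points, we must find a fourth whose sheared coordinates are the medians of theirs.

The standard median $m$ almost works. If two of the three points are close in both $a$ and $a'$, then $m$ is close to them there, and so it has the right sheared coordinate at $a$. Call the remaining curves \emph{active}. The key observation, Lemma~\ref{lem:active}, is that active curves are pairwise disjoint and have bounded length at $m$. We may therefore twist $m$ about each of them independently, until its coordinates are the desired ones. The coarse median axioms then hold because they hold in every coordinate.

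\subsection*{Comparison to previous work}
The idea of altering the lowest quasilines of a hierarchy by quasimorphisms is Mangioni's \cite{Man24,Man26}, and our way of telling the resulting medians apart is a variant of his. That a product $\R\times X$ can be sheared by a Lipschitz function on $X$ was pointed out by Fioravanti and Sisto \cite[Remark 4.8]{FS25}. Building a median from its coordinates goes back to Behrstock and Minsky \cite{BM11}, see also \cite{Bow13,BHS19}, and the pigeonhole step in Lemma~\ref{lem:active} is modelled on that construction.

The proof in \cite{Man26} turns quasicocycles into new quasilines, inserts them in the hierarchy, and verifies all the axioms of an HHG. Lemma~\ref{lem:active} replaces this whole process; accordingly, we obtain coarse medians and make no claim about new HHG structures. Since a shear need not come from a group action, an explicit formula already gives equivariant structures, and the theorems as stated in \cite{Man26} require no quasimorphisms. We use those of Bestvina and Fujiwara \cite{BF02} only to get uniformity in Theorems~\ref{thm:mcg} and~\ref{thm:raag}. Uniformity is not claimed in Theorem~\ref{thm:racg}: Remark~\ref{rem:sign} explains a sign obstruction, which also affects the construction in \cite{Man26}.

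\subsection*{Outline of the article}
Section~\ref{sec:background} lists what we need from the literature and prepares two real-valued functions. Section~\ref{sec:main} proves the general theorem, and Section~\ref{sec:applications} deduces Theorems~\ref{thm:mcg},~\ref{thm:racg} and~\ref{thm:raag}.

\section{Background}\label{sec:background}

We write $p\approx q$ if the distance between $p$ and $q$ is \emph{uniformly} bounded. The bound may depend on the spaces, actions and maps which have been fixed, but not on the points, domains or group elements which vary in the formula. Finitely generated groups carry word metrics, and all actions are isometric.

\subsection{Coarse median structures}

\begin{defn}\label{defn:cm}
A \emph{coarse median} on a metric space $Z$ is a symmetric, coarsely Lipschitz map $\mu\colon Z^3\to Z$ with
\[\mu(x,x,y)=x\qquad\text{and}\qquad \mu(\mu(x,p,y),p,z)\approx\mu(x,p,\mu(y,p,z)).\]
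A \emph{coarse median structure} is a class of coarse medians up to bounded distance. On a finitely generated group $G$, the class of $\mu$ is \emph{equivariant} if
\[\sup_{x,y,z\in G}\dist\big(g\mu(x,y,z),\mu(gx,gy,gz)\big)\]
is finite for each $g\in G$, and \emph{uniformly equivariant} if it is bounded independently of $g$.
\end{defn}

Quasi-isometries transport coarse median structures bijectively. In a geodesic hyperbolic space we write $\med(p,q,r)$ for a centre of a geodesic triangle with these vertices, that is, a point uniformly close to all three sides. Centres are coarsely unique, and $\med$ is a coarse median whose constants depend only on the hyperbolicity constant. In $\R$ we take $\med$ to be the middle value.

\subsection{Hierarchical hyperbolicity}
An HHG $(G,\frakS)$ comes with a set $\frakS$ of \emph{domains}, a partial order $\nest$ (nesting) and a symmetric relation $\perp$ (orthogonality) on $\frakS$, and \emph{coordinates} $\pi_U\colon G\to\C U$ for $U\in\frakS$. Domains which are neither comparable nor orthogonal are \emph{transverse}, written $U\trans W$. We abbreviate $\pi_U(x)$ to $x$ inside the distance $\dist_U$ of $\C U$. After choosing one point in each of the bounded sets which appear in the definition \cite[Section 1]{BHS19}, there is a constant $E>0$ with the following properties.

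\begin{enumerate}[label=(H\arabic*)]
\item\label{H:proj} Each $\C U$ is geodesic and $E$-hyperbolic, and $\pi_U$ is $(E,E)$-coarsely Lipschitz and $E$-coarsely onto.
\item\label{H:rel} Orthogonal domains are incomparable, and $U\nest V\perp W$ implies $U\perp W$. A point $\rho^U_W\in\C W$ is defined whenever $W$ is neither nested in nor orthogonal to $U$, that is, whenever $U\propnest W$ or $U\trans W$.
\item\label{H:behr} If $U\trans W$ and $\dist_U(x,\rho^W_U)>E$, then $\dist_W(x,\rho^U_W)\le E$.
\item\label{H:bgi} If $U\propnest W$ and $\dist_U(x,y)>E$, then all geodesics from $\pi_W(x)$ to $\pi_W(y)$ pass within $E$ of $\rho^U_W$.
\item\label{H:orth} If $U\perp V$, then $(\pi_U,\pi_V)\colon G\to\C U\times\C V$ is $E$-coarsely onto, and $\dist_W(\rho^U_W,\rho^V_W)\le E$ whenever both points are defined. (Both facts come from the partial realisation axiom.)
\item\label{H:uniq} The distance $\dist(x,y)$ is bounded in terms of $\sup_U\dist_U(x,y)$.
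\item\label{H:equiv} $G$ acts on $\frakS$ preserving the relations, and on $\bigsqcup_U\C U$ by isometries $g\colon\C U\to\C(gU)$ such that $g\pi_U(x)\approx\pi_{gU}(gx)$.
\end{enumerate}

A tuple $(p_U)\in\prod_U\C U$ is \emph{$\kappa$-consistent} if
\begin{align*}
\min\{\dist_W(p_W,\rho^U_W),\ \dist_U(p_U,\rho^W_U)\}&\le\kappa&&\text{for all }U\trans W,\\
\min\{\dist_W(p_W,\rho^U_W),\ \diam(\{p_U\}\cup\rho^W_U(p_W))\}&\le\kappa&&\text{for all }U\propnest W.
\end{align*}
In the second line $\rho^W_U$ is the downward projection of \cite{BHS19}, whose definition will play no role. The coordinates of any point of $G$ form an $E$-consistent tuple. The converse is the standard realisation theorem, due to \cite{BKMM12} for mapping class groups.

\begin{thm}[{\cite[Theorem 3.1]{BHS19}}]\label{thm:realisation}
For every $\kappa$ there is $\kappa'$ such that, for each $\kappa$-consistent tuple $(p_U)$, some $x\in G$ satisfies $\dist_U(x,p_U)\le\kappa'$ for all $U$.
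\end{thm}

Finally, any $x,y,z\in G$ have a \emph{standard median}: a point $m\in G$ with $\pi_U(m)\approx\med(\pi_U(x),\pi_U(y),\pi_U(z))$ for all $U$ \cite[Theorem 7.3 and its proof]{BHS19}.

\subsection{Potentials}

\begin{defn}
Let a group $P$ act on a metric space $X$, and let $\sigma\colon P\to\{\pm1\}$ be a homomorphism. A \emph{$\sigma$-potential} is a coarsely Lipschitz map $f\colon X\to\R$ for which there are numbers $c_h$ with $f(hu)\approx\sigma(h)f(u)+c_h$ for all $h\in P$ and $u\in X$.
\end{defn}

A \emph{quasiline} is a geodesic space quasi-isometric to $\R$. The next fact is well known.

\begin{lem}\label{lem:line}
Let $P$ act on a quasiline $L$, and let $\sigma\colon P\to\{\pm1\}$ be the action on its two ends. Then some quasi-isometry $t\colon L\to\R$ is a $\sigma$-potential.
\end{lem}

\begin{proof}
Take a quasi-isometry $\alpha\colon L\to\R$ which vanishes at a point $p_0$, and put $t(p)=\operatorname{sgn}(\alpha(p))\,\dist(p_0,p)$. If $\alpha(q)$ lies between $\alpha(p)$ and $\alpha(r)$, then a geodesic from $p$ to $r$ passes uniformly close to $q$. Applying this to the three points $p_0,p,q$, in the appropriate order, gives $|t(p)-t(q)|\approx\dist(p,q)$. As $t$ is unbounded in both directions, it is a quasi-isometry. Through $t$, each $h\in P$ induces a map $\R\to\R$ which preserves distances up to a uniform additive error, and such a map is uniformly close to an isometry.
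\end{proof}

The following lemma is needed only for \emph{uniform} equivariance.

\begin{lem}\label{lem:potential}
Let $H$ be a group which is not virtually cyclic and acts coboundedly and acylindrically on an unbounded hyperbolic graph $X$. If $\sigma\colon H\to\{\pm1\}$ is trivial on all finite normal subgroups, then $X$ has an unbounded $\sigma$-potential.
\end{lem}

\begin{proof}
Fix a vertex $o$. The group $K=\ker\sigma$ is not virtually cyclic, and contains a loxodromic element by \cite[Theorem 1.1]{Osi16}. We quote two results.
\begin{enumerate}[label=(\alph*)]
\item\label{BF} There is an unbounded quasimorphism $q\colon K\to\R$ with $|q(k)|\le\dist(o,ko)$. If $g,g'\in K$ are loxodromic, and no positive power of $g$ is conjugate in $K$ to a negative power of $g$ or to a power of $g'$, then $q$ can be taken unbounded on $\langle g\rangle$ and bounded on $\langle g'\rangle$ \cite[Propositions 2 and 4--6]{BF02}. (The inequality holds because $q(k)$ is the difference of two counting functions with values in $[0,\dist(o,ko)]$.)
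\item\label{AMS} There is a unique maximal finite subgroup $N\le H$ normalised by $K$, and there is a loxodromic $g\in K$ with $E_H(g)=\langle g\rangle\times N$ \cite[Section 5]{AMS16}. Here $E_H(g)$ consists of the elements of $H$ which conjugate some non-trivial power of $g$ to a power of $g$.
\end{enumerate}
For $q$ as in \ref{BF}, set
\[f_0(u)=\inf_{k'\in K}\big(q(k')+\dist(k'o,u)\big)\ \ge\ -\dist(o,u).\]
This function is $1$-Lipschitz, and replacing $k'$ by $kk'$ shows that $f_0(ku)\approx f_0(u)+q(k)$ for $k\in K$. If $K=H$ we are done.

Otherwise fix $i\in H-K$, take $g$ from \ref{AMS}, and let $g'=igi^{-1}$. By uniqueness $N$ is normal in $H$, so $E_H(g)$ lies in $K$; it also centralises $g$. Hence $g,g'$ satisfy the condition in \ref{BF}, and we choose $q$ accordingly. The Lipschitz function $f(u)=f_0(u)-f_0(iu)$ satisfies
\[f(ku)\approx f(u)+q(k)-q(iki^{-1})\quad(k\in K),\qquad f(iu)\approx-f(u)-q(i^2).\]
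It is therefore a $\sigma$-potential, and it is unbounded on $\langle g\rangle o$.
\end{proof}

\section{Uncountably many sheared medians}\label{sec:main}

\begin{assumption}\label{ass}
The HHG $(G,\frakS)$ has domains $\ell,\ell'$ such that:
\begin{enumerate}
\item\label{ass:orth} $\ell$ is orthogonal to $\ell'$, and no other domain is;
\item $\C\ell$ is a quasiline, and $X=\C\ell'$ is unbounded;
\item $P=\Stab_G(\ell)$ fixes $\ell'$, and $\ell'$ is not in the orbit $\cL=G\cdot\ell$.
\end{enumerate}
\end{assumption}

\begin{construction}[Shears]
Let $\sigma\colon P\to\{\pm1\}$ and $t\colon\C\ell\to\R$ be given by Lemma~\ref{lem:line}, normalised so that $t(\pi_\ell(1))=0$. For each $a\in\cL$ choose $g_a\in G$ with $g_a\ell=a$, taking $g_\ell=1$. The domain $a'=g_a\ell'$ does not depend on this choice, and is not in $\cL$. For $x\in G$ put
\[t_a(x)=t(g_a^{-1}\pi_a(x))\in\R,\qquad u_a(x)=g_a^{-1}\pi_{a'}(x)\in X.\]
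A \emph{shear} $F$ is a family of uniformly coarsely Lipschitz maps $F_a\colon\R\times X\to\R$, for $a\in\cL$, such that every $F_a(\cdot,u)\colon\R\to\R$ is onto and does not decrease distances. The \emph{sheared coordinates} are the uniformly coarsely Lipschitz maps
\[\theta_a=F_a(t_a,u_a)\colon G\to\R\quad(a\in\cL),\qquad\qquad\pi_U\colon G\to\C U\quad(U\notin\cL).\]
\end{construction}

Given $x,y,z\in G$, call $a\in\cL$ \emph{active} if each of the three pairs among $x,y,z$ is more than $4E$ apart in at least one of $\C a$ and $\C a'$.

\begin{lem}\label{lem:active}
Let $m$ be a standard median of $x,y,z$, let $a$ be active, and let $W\ne a$ be a domain not orthogonal to $a$. Then $\rho^a_W$ is defined, $\pi_W(m)\approx\rho^a_W$, and $W$ is not active.
\end{lem}

\begin{proof}
By Assumption~\ref{ass}\eqref{ass:orth}, $W$ is orthogonal to neither $a$ nor $a'$. Since $a\perp a'$, \ref{H:rel} shows that $W$ is nested in neither. So $\rho^a_W$ and $\rho^{a'}_W$ are defined, and they are $E$-close by \ref{H:orth}.

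Choose $U\in\{a,a'\}$ with $\dist_U(x,y)>4E$. A geodesic from $\pi_W(x)$ to $\pi_W(y)$ passes within $E$ of $\rho^U_W$: this is \ref{H:bgi} if $U\propnest W$, while if $U\trans W$ then one of its endpoints does, by \ref{H:behr}. The same applies to the other two pairs. Thus $\rho^a_W$ is $2E$-close to all three sides of a triangle with vertices $\pi_W(x),\pi_W(y),\pi_W(z)$, and so $\pi_W(m)\approx\rho^a_W$.

Now suppose that $W=b\in\cL$. The first paragraph did not use that $a$ is active, so it shows that $a$ is neither nested in nor orthogonal to $b'$. It therefore applies to $b'$ in place of $W$: neither $b$ nor $b'$ is nested in or orthogonal to $a$ or $a'$. By symmetry, every $U\in\{a,a'\}$ is transverse to every $V\in\{b,b'\}$. It follows that every $w\in G$ satisfies
\[\dist_U(w,\rho^b_U)\le2E\ \text{ for both }U\in\{a,a'\},\qquad\text{or}\qquad\dist_V(w,\rho^a_V)\le2E\ \text{ for both }V\in\{b,b'\}.\]
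Indeed, if the first alternative fails for $U$, then for both $V$ we get in turn $\dist_U(w,\rho^V_U)>E$, $\dist_V(w,\rho^U_V)\le E$ and $\dist_V(w,\rho^a_V)\le2E$, by \ref{H:orth}, \ref{H:behr} and \ref{H:orth}. Two of $x,y,z$ satisfy the same alternative. It cannot be the first, as $a$ is active. So it is the second, and $b$ is not active.
\end{proof}

\begin{prop}\label{prop:median}
Let $F$ be a shear.
\begin{enumerate}
\item\label{it:uniq} The distance between two points of $G$ is bounded in terms of the supremum of the distances between their sheared coordinates.
\item\label{it:med} There is a coarse median $\mu_F$ on $G$ such that, for all sheared coordinates $\tau$,
\begin{equation}\label{eq:med}
\tau(\mu_F(x,y,z))\approx\med(\tau(x),\tau(y),\tau(z)).\tag{$*$}
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
\eqref{it:uniq} For $a\in\cL$ we have
\[|t_a(x)-t_a(y)|\le|\theta_a(x)-F_a(t_a(y),u_a(x))|,\]
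and the right-hand side is bounded in terms of $|\theta_a(x)-\theta_a(y)|$ and $\dist_{a'}(x,y)$. So the sheared coordinates control the original ones, and \ref{H:uniq} applies.

\eqref{it:med} Let $m$ be a standard median of $x,y,z$. If the domain $U$ is not active, set $p_U=\pi_U(m)$. If $a$ is active, use that $F_a(\cdot,u_a(m))$ is onto to choose $p_a\in\C a$ with
\[F_a\big(t(g_a^{-1}p_a),u_a(m)\big)\approx\med(\theta_a(x),\theta_a(y),\theta_a(z)).\]
The tuple $(p_U)$ is uniformly consistent. For two inactive domains the inequality is inherited from $m$. For an active $a$ and any other $W$ not orthogonal to it, Lemma~\ref{lem:active} gives $p_W=\pi_W(m)\approx\rho^a_W$. Let $\mu_F(x,y,z)$ realise the tuple, as in Theorem~\ref{thm:realisation}.

By construction, \eqref{eq:med} holds for $\pi_U$ with $U\notin\cL$, and for $\theta_a$ with $a$ active. If $a\in\cL$ is inactive, then two of the points, say $x$ and $y$, are $4E$-close in both $\C a$ and $\C a'$. In these two spaces $m$, and hence $\mu_F(x,y,z)$, is uniformly close to them. So $\theta_a(\mu_F(x,y,z))\approx\theta_a(x)\approx\theta_a(y)$, and \eqref{eq:med} holds again.

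We may make the choices symmetric in $x,y,z$, and take $\mu_F(x,x,y)=x$. By \eqref{eq:med}, moving $x$ along an edge of the Cayley graph changes each sheared coordinate of $\mu_F(x,y,z)$ by a uniformly bounded amount, so $\mu_F$ is coarsely Lipschitz by \eqref{it:uniq}. Likewise, $\mu_F(\mu_F(x,p,y),p,z)$ and $\mu_F(x,p,\mu_F(y,p,z))$ have uniformly close sheared coordinates, because $\med$ is a coarse median, so they are uniformly close.
\end{proof}

\begin{thm}\label{thm:main}
Under Assumption~\ref{ass}, $G$ has a continuum of equivariant coarse median structures. If $X$ has an unbounded $\sigma$-potential, they can be taken uniformly equivariant.
\end{thm}

\begin{proof}
Let $o=u_\ell(1)$ and $\lambda\in[0,1]$. For the first assertion we use the shear
\begin{equation}\label{eq:radial}
F^\lambda_a(s,u)=\Phi_\lambda\big(s-t_a(1),\,\dist(u,u_a(1))\big),\qquad\text{where }\Phi_\lambda(s,r)=s+\lambda\med(-r,s,r).\tag{I}
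\end{equation}
For the second we take an unbounded $\sigma$-potential $f$, normalised so that $f(o)=0$, and use
\begin{equation}\label{eq:linear}
F^\lambda_a(s,u)=s+\lambda f(u).\tag{II}
\end{equation}
In either case let $\mu_\lambda$ be the coarse median given by Proposition~\ref{prop:median}.

\medskip\textbf{(Equivariance.)} Let $g\in G$ and $a\in\cL$, and put $h=g_{ga}^{-1}gg_a\in P$. By \ref{H:equiv} and Lemma~\ref{lem:line},
\[t_{ga}(gx)\approx\sigma(h)t_a(x)+c_h\qquad\text{and}\qquad u_{ga}(gx)\approx hu_a(x)\qquad\text{for all }x\in G.\]
In case \eqref{eq:linear} it follows that $\theta_{ga}(gx)\approx\sigma(h)\theta_a(x)+c$, with $c$ independent of $x$. In case \eqref{eq:radial} we apply these formulas at $x$ and at $g^{-1}$. As $\Phi_\lambda$ is Lipschitz, and odd in $s$, we get
\[\theta_{ga}(gx)\approx\sigma(h)\,\Phi_\lambda\big(t_a(x)-t_a(g^{-1}),\,\dist(u_a(x),u_a(g^{-1}))\big).\]
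By \ref{H:proj}, this differs from $\sigma(h)\theta_a(x)$ by an amount bounded in terms of $\dist(1,g^{-1})$ alone.

Thus $g$ permutes the sheared coordinates up to isometries of their targets, with an error which depends only on $g$ in case \eqref{eq:radial} and is uniform in case \eqref{eq:linear}. Isometries coarsely preserve $\med$. By \eqref{eq:med} and Proposition~\ref{prop:median}\eqref{it:uniq}, the distance from $g\mu_\lambda(x,y,z)$ to $\mu_\lambda(gx,gy,gz)$ is therefore bounded in terms of this error.

\medskip\textbf{(Distinctness.)} In both cases $F^\lambda_\ell(s,o)=s$, and $F^\lambda_\ell-F^\nu_\ell$ is unbounded when $\lambda\ne\nu$. Given $(s,u)\in\R\times X$, take $n>\max\{|F^\lambda_\ell(s,u)|,|F^\nu_\ell(s,u)|\}$. By \ref{H:orth} there are $x_-,x_+,z\in G$ at which $(t_\ell,u_\ell)$ is uniformly close to $(-n,o)$, $(n,o)$ and $(s,u)$, respectively. Let $m_\lambda=\mu_\lambda(x_-,x_+,z)$. By \eqref{eq:med} we have $u_\ell(m_\lambda)\approx o$, and hence
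\[t_\ell(m_\lambda)\approx\theta_\ell(m_\lambda)\approx\med\big(-n,n,F^\lambda_\ell(s,u)\big)=F^\lambda_\ell(s,u).\]
The same holds for $\nu$. So $|t_\ell(m_\lambda)-t_\ell(m_\nu)|$, and with it $\dist(m_\lambda,m_\nu)$, is unbounded as $(s,u)$ varies.
\end{proof}

\begin{rem}\label{rem:compare}
Theorem~\ref{thm:main} contains \cite[Theorem 2.6]{Man26}. The hypotheses of the latter \cite[Assumption 2.1]{Man26} provide a minimal domain $\ell$ with $\C\ell$ a quasiline, and a largest domain $\ell^\perp$ orthogonal to $\ell$, which is unbounded and satisfies $(\ell^\perp)^\perp=\ell$. Taking $\ell'=\ell^\perp$, all of Assumption~\ref{ass} is immediate except that $\ell'\notin\cL$. The hypotheses also provide a quotient $H=P/\langle T\rangle$ which is not virtually cyclic, and which acts coboundedly and acylindrically on a space $P$-equivariantly quasi-isometric to $X$. By \cite[Theorem 1.1]{Osi16} this action has independent loxodromics, so $X$ is not a quasiline and $\ell'\notin\cL$. If moreover $\sigma$ is trivial, then Lemma~\ref{lem:potential}, applied to a Cayley graph of $H$ equivariantly quasi-isometric to $X$, yields uniformly equivariant structures.
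\end{rem}

\section{Applications}\label{sec:applications}

\subsection{Mapping class groups}
A connected surface of genus $g$ with $p$ punctures and $b$ boundary components has complexity $3g+p+b-3$. As in \cite{Man26}, mapping classes fix the boundary pointwise. The facts about Dehn twists, cutting and capping used below are in \cite[Chapter 3]{FM12}.

\begin{proof}[Proof of Theorem~\ref{thm:mcg}]
Suppose first that $b=0$. We use the usual HHG structure on $G=\MCG(S)$ \cite{MM99,MM00}, \cite[Theorem 11.1]{BHS19}. Its domains are the essential subsurfaces without pants components, orthogonality is disjointness, and the coordinate spaces are curve graphs.

Let $\ell$ be the annulus about a non-separating curve or, in genus zero, about a curve which bounds a twice-punctured disc. Then $\C\ell$ is a quasiline. Exactly one component $\ell'$ of $S-\ell$ is not a pair of pants. It is fixed by $P$ and has positive complexity, so it is not an annulus and its curve graph $X$ is unbounded. The only domain disjoint from $\ell'$ is $\ell$. Hence Assumption~\ref{ass} holds.

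It remains to find an unbounded $\sigma$-potential. The Dehn twist $T$ about $\ell$ is loxodromic on $\C\ell$, and $h\in P$ conjugates it to $T$ or $T^{-1}$ according to whether $h$ preserves or reverses orientation. So $\sigma$ is the orientation character. The group $H=P/\langle T\rangle$ maps to $\MCG(\ell')$, with $\ell'$ viewed as a punctured surface, with finite kernel and finite-index image. It is therefore not virtually cyclic, and acts coboundedly and acylindrically on $X$ \cite{Bow08}, \cite[Theorem 14.3]{BHS17}. A finite normal subgroup of $H$ commutes with a finite-index subgroup, hence with a non-trivial power $T_c^n$ of the twist about an essential curve $c$ of $\ell'$. An orientation-reversing $h$ conjugates $T_c^n$ to $T_{h(c)}^{-n}\ne T_c^n$. So $\sigma$ is trivial on finite normal subgroups, and Lemma~\ref{lem:potential} and Theorem~\ref{thm:main} apply.

Now let $b>0$. Capping the boundary with punctured discs gives a surface $S'$ of the same complexity, and a central extension
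\[1\to\Z^b\to\MCG(S)\xrightarrow{\ \pi\ }M\to1\]
with $M$ of finite index in $\MCG(S')$. Through the inclusion, $M$ inherits a continuum of uniformly equivariant structures. The extension is bounded \cite[Proposition 6.4]{FK16}, so there is a quasimorphism $\beta\colon\MCG(S)\to\R^b$ which is the identity on $\Z^b$; the fractional Dehn twist coefficients are an example.

The map $(\pi,\beta)\colon\MCG(S)\to M\times\R^b$ is coarsely Lipschitz and coarsely onto. Up to a uniform error, it turns left multiplication by $g$ into left multiplication by $(\pi(g),\beta(g))$. It is a quasi-isometry: lifting a shortest word for $\pi(g)$ gives $g=wz$ with $z\in\Z^b$ and $z\approx\beta(g)-\beta(w)$, so the length of $g$ is bounded linearly in that of $(\pi(g),\beta(g))$. Now take the products of the structures on $M$ with the coordinatewise median of $\R^b$, and pull them back. The resulting structures are distinct and uniformly equivariant.
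\end{proof}

\subsection{Right-angled Artin and Coxeter groups}
We treat both families at once. Let $G$ be a graph product over $\Gamma$ of non-trivial hyperbolic groups $G_w$, and let $G_\Lambda$ be the subgroup supported on a non-empty full subgraph $\Lambda$. Berlyne and Russell \cite[Theorem A and Sections 3--4]{BR22} give $G$ the following HHG structure.
\begin{itemize}
\item The domains are the translates $g[\Lambda]$ of symbols $[\Lambda]$, one for each $\Lambda$. The stabiliser of $[\Lambda]$ is $G_\Lambda\times G_{\link(\Lambda)}$, where $\link(\Lambda)$ is spanned by the vertices adjacent to all of $\Lambda$. Different subgraphs give different orbits.
\item The orthogonal pairs are those of the form $g[\Lambda],g[\Delta]$ with $\Delta\subseteq\link(\Lambda)$.
\item For a vertex $w$, the space $\C[w]$ is a locally finite Cayley graph of $G_w$. Otherwise $\C[\Lambda]$ is the Cayley graph of $G_\Lambda$ with respect to $\bigcup_{\Delta\subsetneq\Lambda}G_\Delta$. The stabiliser of $[\Lambda]$ acts through $G_\Lambda$, and the action of $G_\Lambda$ is acylindrical.
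\end{itemize}

\begin{proof}[Proof of Theorems~\ref{thm:racg} and~\ref{thm:raag}]
In Theorem~\ref{thm:raag}, let $v$ be the given vertex, so that $G_v=\Z$. In Theorem~\ref{thm:racg}, the two given vertices $v_\pm$ have the same link and so are not adjacent; merge them into one vertex $v$, with infinite dihedral vertex group $\langle v_+,v_-\rangle$. In both cases we have a graph product in which $G_v$ is two-ended, $\Lambda=\link(v)$ has at least two vertices and is not a join, and $\link(\Lambda)=\{v\}$.

Let $\ell=[v]$ and $\ell'=[\Lambda]$. These domains lie in different orbits and have the same stabiliser $P=G_v\times G_\Lambda$. Since $\link(\Lambda)=\{v\}$, the only domain orthogonal to $\ell'$ is $\ell$. Also, $\C\ell$ is a quasiline.

To see that $X=\C[\Lambda]$ is unbounded, take a closed walk $w_1,\dots,w_n,w_1$ through all vertices of the complement graph of $\Lambda$, which is connected. Choose $1\ne s_j\in G_{w_j}$. The word $(s_1\cdots s_n)^k$ is the only reduced expression of its element, as no two consecutive syllables commute. Suppose this element is a product of $N$ factors, each supported on a proper subgraph of $\Lambda$. The product can be reduced by merging and deleting syllables, without enlarging the support of any factor. This cuts $(s_1\cdots s_n)^k$ into $N$ subwords, each with fewer than $n$ syllables, so $N\ge k$.

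Thus Assumption~\ref{ass} holds, and Theorem~\ref{thm:main} gives Theorem~\ref{thm:racg}. If $G_v=\Z$, then $\sigma$ is trivial, and Lemma~\ref{lem:potential} with $H=G_\Lambda$ provides an unbounded $\sigma$-potential. This gives Theorem~\ref{thm:raag}.
\end{proof}

\begin{rem}[The role of the sign]\label{rem:sign}
A \emph{$\sigma$-quasicocycle} is a map $\psi\colon P\to\R$ with $\psi(gh)\approx\psi(g)+\sigma(g)\psi(h)$. In \cite[Construction 2.2]{Man26}, an unbounded quasimorphism $\psi$ is added to a $\sigma$-quasicocycle, and the sum is used as a $\sigma$-quasicocycle. This requires $\sigma$ to be trivial: if $\sigma(i)=-1$, then $\psi(ih)$ cannot be uniformly close to both $\psi(i)+\psi(h)$ and $\psi(i)-\psi(h)$. For extended mapping class groups, the antisymmetrisation in Lemma~\ref{lem:potential} deals with this point. For Coxeter groups no such repair is possible. Indeed $\sigma(v_+)=-1$ and $v_+$ commutes with $G_\Lambda$, so comparing the values at $v_+k=kv_+$ shows that every $\sigma$-quasicocycle is bounded on $G_\Lambda$. This is why Theorem~\ref{thm:racg} is proved with the shear \eqref{eq:radial}, which is odd in the quasiline direction.
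\end{rem}

\end{document}
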